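\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Spf}{\mathrm{Spf}\,}
\newcommand{\Spm}{\mathrm{Spm}\,}
\newcommand{\dlog}{\mathrm{dlog}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\NID}{\mathrm{(NID)}}
\newcommand{\NLD}{\mathrm{(NLD)}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ol}{\overline}
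\newcommand{\wh}{\widehat}
\newcommand{\lam}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title{Logarithmic extension of overconvergent isocrystals with arbitrary exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a logarithmic extension theorem for overconvergent isocrystals with no non-Liouville assumption on the exponents. Suppose that an isocrystal has constant coefficients on the generic annulus of each component of a simple normal crossing boundary. We show that it extends logarithmically if and only if the same holds for the exceptional divisors over the double intersections. For exponents with non-Liouville differences this recovers the theorem of Kedlaya and Shiho. The local condition is equivalent to a uniform version of the Robba condition. Examples show that its natural weakenings do not suffice and that the exceptional divisors cannot be omitted.
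\end{abstract}

\tableofcontents

\section*{Introduction}

Fix a complete discretely valued field $K$ of characteristic $0$ whose residue field $k$ has characteristic $p>0$. Let $\ol{X}$ be a smooth $k$-variety, $Z=\bigcup_{i=1}^rZ_i$ a simple normal crossing divisor on it, $M$ the associated log structure and $X=\ol{X}-Z$. We ask when an overconvergent isocrystal on $(X,\ol{X})/K$ comes from a locally free isocrystal on $((\ol{X},M)/O_K)_{\conv}$, allowing arbitrary exponents in $\Z_p$.

We begin with what is known. Over the complex numbers, a regular singular connection has a unique logarithmic extension with exponents in a prescribed set of representatives modulo $\Z$ (\cite[II 5.4]{deligne}). Kedlaya proved the $p$-adic analogue for unipotent monodromy (\cite[6.4.5]{kedlayaI}). Shiho proved it for $\Sigma$-unipotent monodromy (\cite[3.16]{shiho}). Here $\Sigma=\prod_i\Sigma_i\subseteq\Z_p^r$, and a difference of two elements of $\Sigma_i$ is required to be neither a non-zero integer, which is the condition $\NID$, nor a $p$-adic Liouville number, which is the condition $\NLD$. His theorem was carried over to semistable varieties by Di Proietto \cite{diproietto} and to log smooth varieties by Kasaura \cite{kasaura}, and its generization step was extended to more general bases by Wang \cite{wang}. All these results assume $\NLD$. The generalized Fuchs theorems of \cite{kedlayaLG} and \cite{wang} do allow Liouville differences, but they only separate groups of exponents between which no such difference occurs.

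Let us describe the local condition which we use. A $\nabla$-module on an annulus is called \emph{split} if it has a basis on which $\theta=t\,d/dt$ acts by a constant matrix with eigenvalues in $\Z_p$. This is essentially regularity in the sense of Pulita \cite{pulita}, with exponents in $\Z_p$. Under $\NLD$ it is the same as $\Sigma$-unipotence. It also has a description which does not mention exponents. If a module satisfies the Robba condition, then $\mu_{p^m}$ acts on it by Taylor series. We say that the \emph{uniform Robba condition} holds if the projectors onto the eigenspaces are bounded independently of $m$. We prove that a module is split if and only if it satisfies the uniform Robba condition (Theorem \ref{fuchs}). In these terms, the Fuchs theorem of Christol and Mebkhout (\cite[6-2.6]{cm}) says that the Robba condition and $\NLD$ together imply the uniform Robba condition.

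For $i\neq j$, let $Z_{ij}$ be the exceptional divisor of the blow-up of $\ol{X}$ along $Z_i\cap Z_j$. Our main result (Theorem \ref{main}) is the following. \emph{Let $\Sigma$ be $\NID$, and let $\cE$ be an overconvergent isocrystal which is split along each $Z_i$ with exponents in $\Sigma_i$. Then $\cE$ extends logarithmically if and only if it is split along each $Z_{ij}$. In that case it has a unique extension with exponents in $\Sigma$, and this extension is functorial. The condition along $Z_{ij}$ is needed only when neither $\Sigma_i$ nor $\Sigma_j$ is $\NLD$.} When every $\Sigma_i$ is $\NLD$, this is Shiho's theorem.

One might hope simply to delete $\NLD$ from Shiho's statement, or at least to have a criterion involving only the $Z_i$. We show that the natural statements of this kind are false.
\begin{enumerate}
\item For every $\Sigma$ which is not $\NLD$, there is an isocrystal with $\Sigma$-unipotent monodromy and no logarithmic extension (Proposition \ref{ex1}).
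\item For every such $\Sigma$, there is an isocrystal on $(\Af^1\times\Gm,\Af^2)$ with $\Sigma$-unipotent generic monodromy which extends logarithmically to $\Af^2-\{0\}$ but not to $\Af^2$ (Proposition \ref{ex2}).
\item There is an isocrystal on $(\Gm^2,\Af^2)$ which is split along both axes and has no logarithmic extension (Proposition \ref{ex3}).
\item On a curve, a non-split isocrystal which has one extension with semisimple residue and $\NID$ exponents has uncountably many extensions, with different exponents modulo $\Z$ (Proposition \ref{converse}).
\end{enumerate}
So in the situation of the last item, splitness is also necessary for Deligne's uniqueness statement. We give no criterion for the extendability of non-split isocrystals, and we do not know whether the $Z_{ij}$ can be omitted when $\ol{X}$ is proper.

As in \cite{kedlayaI} and \cite{shiho}, the extension is built along one component at a time. Those papers produce eigenvectors of $\theta$ by polynomials in $\theta$ whose denominators involve differences of exponents. We use instead the projectors of $\mu_{p^m}$, which come from Dwork's treatment of exponents (\cite{dwork}, \cite[Chapter 13]{kedlayabook}). For a split module they converge, but possibly too slowly to absorb any growth near a crossing. So we have to show that they stay bounded there. This is the main new point (Proposition \ref{three}), and it is where $Z_{ij}$ is used.

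Section 1 treats split modules on annuli. Section 2 proves the boundedness of the projectors near the crossings. Section 3 contains the main theorem, and Section 4 the four results listed above.

\section*{Convention}
(1) \,\, We normalize $|p|=p^{-1}$. For a complete extension $L$ of $K$, $A^1_L(I)$ is the annulus or disc $|t|\in I$. Non-zero endpoints at which $I$ is closed belong to $p^{\Q}$. We write $\theta$ for the action of $t\,\pa/\pa t$, and $M_{\xi}$ for $(\cO,d+\xi\,\dlog t)$. \\
(2) \,\, The sets $\Sigma,\Sigma',\Sigma_i\subseteq\Z_p$ are always assumed to be $\NID$. Such a set fails to be $\NLD$ exactly when some difference $\alpha$ of two of its elements satisfies $0<|\alpha-n|\leq\kappa^n$ for some $\kappa<1$ and infinitely many $n\in\N$. \\
(3) \,\, Log-$\nabla$-modules, residues and exponents are as in \cite{shiho}. A \emph{log isocrystal} is a locally free isocrystal on $((\ol{X},M)/O_K)_{\conv}$, and $j^{\dagger}$ is the restriction functor to overconvergent isocrystals on $(X,\ol{X})/K$. A \emph{log extension} of $\cE$ is a log isocrystal $W$ with an isomorphism $j^{\dagger}W\cong\cE$.

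\section{Split modules and the uniform Robba condition}

In this section, $B$ is a reduced affinoid algebra over $K$ with its supremum norm, or a complete extension field of $K$. A \emph{differential module} on $\Spm B\times A^1_K(I)$ is a vector bundle with a $B$-linear operator $\theta$ satisfying the Leibniz rule for $t\,\pa/\pa t$. The letter $J$ denotes a closed interval not containing $0$, and $B_J$ is the Banach algebra of functions on $\Spm B\times A^1_K(J)$.

To define norms on a finite projective module $E$, we write it as a direct summand of a free module. If $v_1,\dots,v_h\in E$ are the projections of the standard basis, an element $v=(f_1,\dots,f_h)\in E$ equals $\sum_lf_lv_l$, and we put $|v|=\max_l|f_l|$. Other choices give equivalent norms.

\begin{defn}
A differential module $E$ is \emph{$\Sigma$-split} if
$E=\bigoplus_{\xi\in\Sigma}F_{\xi}\otimes_B\cO$,
where the $F_{\xi}$ are $\theta$-stable finite projective $B$-modules, almost all zero, and $\theta-\xi$ is nilpotent on $F_{\xi}$. It is \emph{split} if it is $\Sigma$-split for some $\Sigma$.
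\end{defn}

Laurent expansion shows that the generalized eigenspaces of $\theta$ on a $\Sigma$-split module are the spaces $t^nF_{\xi}$, with eigenvalues $\xi+n$. Hence the $F_{\xi}$ are unique, do not change when $I$ shrinks, and are preserved by morphisms and by all $K$-linear operators commuting with $\theta$. In particular, a module which is split on every closed subinterval of $I$ is split on $I$.

Recall that a log-$\nabla$-module on $Y\times A^1_K(I)$ is $\Sigma$-unipotent if it is a successive extension of modules $F\boxtimes M_{\xi}$, with $F$ a $\nabla$-module on $Y$ and $\xi\in\Sigma$. We will use the following results of Shiho.

\begin{prop}[{\cite[1.13, 1.15, 2.12, 2.7]{shiho}}]\label{shiho}
Assume that $\Sigma$ is $\NLD$. Let $Q$ be a smooth affine formal $O_K$-scheme with irreducible special fiber, and let $I\subseteq[0,1)$ be open or of the form $[0,a)$. \\
$(1)$ \,\, For a smooth connected affinoid $Y$, a log-$\nabla$-module on $Y\times A^1_K(I)$ is $\Sigma$-unipotent if and only if it is $\Sigma$-split. \\
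$(2)$ \,\, A log-convergent log-$\nabla$-module on $Q_K\times A^1_K[0,1)$ with exponents in $\Sigma$ is $\Sigma$-unipotent. \\
$(3)$ \,\, Let $Y\subseteq Q_K$ be the tube of a dense open subset, $V$ a strict neighborhood of $Y$, and $E$ a $\nabla$-module on $V\times A^1_K(I)$, with $I$ open. If $E$ is $\Sigma$-unipotent on $Y\times A^1_K(I)$, then for each $J\subseteq I$ of positive length it is $\Sigma$-unipotent on $V'\times A^1_K(J)$ for some strict neighborhood $V'$ of $Y$.
\end{prop}

A differential module $E$ over $B_J$ satisfies the \emph{Robba condition} if $\limsup_n|\binom{\theta}{n}v|^{1/n}\leq1$ for all $v\in E$. Since $\binom{\theta}{n}=t^n(\pa/\pa t)^n/n!$, this is the usual notion. Log-convergence is the same condition on all closed subdiscs. We have
\begin{equation}\label{leib1}
\textstyle\binom{\theta}{n}(fv)=\sum_{l=0}^n\binom{\theta}{l}(f)\,\binom{\theta}{n-l}(v),\qquad |\binom{\theta}{l}f|\leq|f|,
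\end{equation}
so it suffices to check the condition on generators.

Assume the Robba condition. For $\zeta\in\mu_{p^m}$, the series $\zeta^{\theta}=\sum_n(\zeta-1)^n\binom{\theta}{n}$ converges on $E\otimes_KK(\mu_{p^m})$. These operators give an action of $\mu_{p^m}$ which is semilinear for $t\mapsto\zeta t$. For $a\in\Z/p^m\Z$ we put
$$\pi_{m,a}=p^{-m}\sum_{\zeta\in\mu_{p^m}}\zeta^{-a}\zeta^{\theta}.$$
These are orthogonal idempotents, defined on $E$ itself. They satisfy $\pi_{0,0}=1$, $\pi_{m,a}=\sum_{a'\equiv a}\pi_{m+1,a'}$ and
\begin{equation}\label{leib2}
\pi_{m,a}(fv)=\sum_b\pi_{m,b}(f)\,\pi_{m,a-b}(v),\qquad
\pi_{m,b}\Big(\sum_nf_nt^n\Big)=\sum_{n\equiv b}f_nt^n.
\end{equation}
If $v$ is a generalized eigenvector of $\theta$ with eigenvalue $\xi\in\Z_p$, then $\zeta^{\theta}v=\zeta^{\xi}v$, because $\zeta^{-\xi}\zeta^{\theta}$ is unipotent and of finite order on the span of the $\theta^nv$.

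\begin{defn}
$E$ satisfies the \emph{uniform Robba condition} if it satisfies the Robba condition and the operators $\pi_{m,a}$ are bounded independently of $m$ and $a$. On an open interval, we require this on each closed subinterval.
\end{defn}

By \eqref{leib2}, this too can be checked on generators. A split module satisfies it. Indeed, $\binom{\theta}{n}$ grows polynomially on $F_{\xi}$, and $\pi_{m,a}$ selects the terms $t^nF_{\xi}$ with $\xi+n\equiv a$. Thus, if $v=\sum_{\xi,n}t^nv_{\xi,n}$ with $v_{\xi,n}\in F_{\xi}$, then
\begin{equation}\label{limit}
t^nv_{\xi,n}=\lim_{m\to\infty}\pi_{m,\xi+n}(v).
\end{equation}
The next proposition plays the role of generization (\cite[3.4.3]{kedlayaI}, \cite[2.4]{shiho}).

\begin{prop}[generization]\label{gen}
Let $B'\subseteq B\subseteq L$ be continuous inclusions of algebras as above, with $L$ a field, such that $|f|_B^2\leq|f|_{B'}|f|_L$ for all $f\in B'$. Let $E$ be a differential module over $B'_J$ satisfying the uniform Robba condition. If its base change $E_L$ is $\Sigma$-split, so is $E_B$.
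\end{prop}

\begin{proof}
We have $E\subseteq E_B\subseteq E_L$, and the inequality of norms holds also for elements of $E$. Write $E_L=\bigoplus F_{\xi,L}\otimes L_J$ and put $F_{\xi}=E_B\cap F_{\xi,L}$. Let $v\in E$. The sequence in \eqref{limit} is bounded in $E$ and Cauchy in $E_L$, hence Cauchy in $E_B$. So $v_{\xi,n}\in F_{\xi}$, and $|t^nv_{\xi,n}|_B^2\leq C|t^nv_{\xi,n}|_L$ with $C$ independent of $n$. Therefore $\sum t^nv_{\xi,n}$ converges to $v$ in $E_B$.

Submodules of $E_B$ are closed and finitely generated, so $E_B$ is generated by finitely many elements $w_l\in F_{\xi_l}$. For $f_l=\sum_nf_{l,n}t^n\in B_J$, the coefficient of $t^n$ in the expansion of $\sum_lf_lw_l$ in $E_L$ is $\sum_lf_{l,n}w_l$. This shows that the $w_l$ generate $F=\bigoplus F_{\xi}$ over $B$. It also shows that $\sum f_lw_l=0$ implies $\sum w_l\otimes f_l=0$ in $F\otimes_BB_J$. Hence $F\otimes_BB_J=E_B$. Finally, $F$ is a direct summand of the flat $B$-module $E_B$, so it is projective.
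\end{proof}

If $B\subseteq L$ is isometric, we may take $B'=B$, and the uniform Robba condition for $E$ then follows from the splitness of $E_L$.

\begin{thm}\label{fuchs}
Let $L$ be a complete extension of $K$ and $I\subseteq(0,\infty)$ an open interval. A $\nabla$-module $E$ on $A^1_L(I)$ is split if and only if it satisfies the uniform Robba condition.
\end{thm}

\begin{proof}
We have seen the `only if' part. Conversely, take closed intervals $J'\subseteq J\subseteq I$ with $J'$ in the interior of $J$. It suffices to show that $E$ is split on $J'$.

Let $e_1,\dots,e_{\mu}$ be a basis over the principal ideal domain $L_J$. We start with Dwork's determinant argument. For $a\in(\Z/p^m\Z)^{\mu}$, let $\Delta_{m,a}\in L$ be the constant term of the determinant of the vectors $\pi_{m,a_l}e_l$. Then $\Delta_{0,0}=1$ and $\Delta_{m,a}=\sum_{a'\equiv a}\Delta_{m+1,a'}$. So there is $(\xi_l)\in\Z_p^{\mu}$ with $|\Delta_{m,(\xi_l)}|\geq1$ for all $m$.

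Fix a non-principal ultrafilter on $\N$. Let $L^*$ be the ring of bounded sequences in $L$ modulo those which tend to $0$ along it. This is a complete valued extension field of $L$. Taking classes coefficientwise defines an $L_J$-algebra homomorphism from bounded sequences in $L_J$ to $L^*_{J'}$, since the Laurent expansions of the members of such a sequence converge uniformly on $J'$. We get a corresponding map from bounded sequences in $E$ to $E^*=E\otimes L^*_{J'}$. It commutes with each $\pi_{n,a}$ by \eqref{leib2}.

Let $w_l\in E^*$ be the image of the bounded sequence $(\pi_{m,\xi_l}e_l)_m$. Then $\pi_{n,\xi_l}w_l=w_l$ for all $n$, and the determinant of the $w_l$ is non-zero. Its zeros in an algebraic closure of $L^*$ form a finite set stable under $\mu_{p^{\infty}}$, so there are none. Thus the $w_l$ form a basis. Multiplying them by powers of $t$, we may assume that $\{\xi_l\}$ is $\NID$.

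Let $F_{\xi}$ be the $L^*$-span of the $w_l$ with $\xi_l=\xi$. By \eqref{leib2} it is the set of vectors fixed by all $\pi_{n,\xi}$, so it is $\theta$-stable. An eigenvalue $\gamma$ of $\theta$ on $F_{\xi}$ satisfies $\limsup|\binom{\gamma}{n}|^{1/n}\leq1$, so $\gamma\in\Z_p$ (\cite[9.5.2]{kedlayabook}). As $\zeta^{\gamma}=\zeta^{\xi}$ for all $\zeta\in\mu_{p^{\infty}}$, we get $\gamma=\xi$. So $E^*$ is split, and Proposition \ref{gen} for $L\subseteq L^*$ finishes the proof.
\end{proof}

The following lemma will replace the transfer theorem in the proof of uniqueness.

\begin{lem}\label{rigid}
Let $W$ be a log-$\nabla$-module on $A^1_L[0,1)$ which is $\Sigma'$-split on $A^1_L(\lam,1)$. Then the exponents of $W$ lie in $\Sigma'+\Z$. If they lie in $\Sigma$, then $W$ is $\Sigma$-split on $A^1_L[0,1)$.
\end{lem}

\begin{proof}
Write $W=F\otimes\cO$ on the annulus, and glue $W$ with $F\otimes\cO$ on $\{|t|>\lam\}\cup\{\infty\}$. We obtain a vector bundle $\ol{W}$ on the projective line with an action of $\theta$. By GAGA, for large $N$ the space $H=H^0(\ol{W}(N\infty))$ is finite dimensional and surjects onto $W/tW$. It is $\theta$-stable and embeds in the sections on the annulus, so its eigenvalues lie in $\Sigma'+\Z$. This proves the first assertion.

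For the second, let $F'\subseteq H$ be the sum of the generalized eigenspaces with eigenvalues in $\Sigma$. It surjects onto $W/tW$. Also $\dim F'\leq\dim F$, because $\Sigma$ meets each class modulo $\Z$ at most once. So the horizontal map $F'\otimes\cO\to W$ is an isomorphism at $0$. Its determinant is a non-zero horizontal section of a connection of rank one, hence does not vanish outside $0$ either.
\end{proof}

\section{Boundedness of the projectors near the crossings}

A \emph{chart} is a smooth affine formal scheme $P=\Spf A$ over $O_K$ lifting an open subset of $\ol{X}$, with \'etale coordinates $t_1,\dots,t_d$, such that the components of $Z$ are defined there by $t_1,\dots,t_r$. We require that for every $S\subseteq\{1,\dots,r\}$, the special fiber of $Q_S=\{t_i=0\ (i\in S)\}$ be non-empty and irreducible. Every point of $\ol{X}$ lies in a chart, once we discard the components of $Z$ which do not contain it. In this section we fix a chart and put $\theta_i=t_i\,\pa/\pa t_i$.

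The coordinates give expansions $A\to\cO(Q_S)[[t_i:i\in S]]$ and identify $\{|t_i|<1\}\subseteq P_K$ with $Q_{i,K}\times A^1_K[0,1)$. For $s\in\R_{\geq0}^r$ and $f\in A_K[1/t_1\cdots t_r]$, we put
$$|f|_s=\max_{\nu}|f_{\nu}|\,p^{-\nu\cdot s},$$
where $\sum f_{\nu}t^{\nu}$ is the expansion for any $S$ containing the support of $s$, and $|f_{\nu}|$ is the $p$-adic norm. The choice of $S$ does not matter, since the expansion maps are injective on the special fibers. Taking $S$ equal to the support, we see that $|\cdot|_s$ is multiplicative.

A \emph{box} is a set $\Pi=\prod_i[a_i,b_i]$ with rational $0\leq a_i\leq b_i$, where $b_i=\infty$ is also allowed. We put
$$V(\Pi)=\{x\in P_K\,\vert\,p^{-b_i}\leq|t_i(x)|\leq p^{-a_i}\ (1\leq i\leq r)\},\qquad V_R=V([0,R]^r).$$

\begin{lem}\label{norms}
The norms $|\cdot|_s$, $s\in\Pi\cap\R^r$, extend to $\cO(V(\Pi))$, and their maximum is the supremum norm. For $f\neq0$, the function $\log|f|_s$ is finite and convex, and it is non-increasing in $s_i$ if $b_i=\infty$.
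\end{lem}

\begin{proof}
First let $f$ lie in the dense subring $A_K[t_i^{-1}:b_i<\infty]$. Continuity in $s$, convexity and monotonicity are then clear. Each $|\cdot|_s$ is a point of the Berkovich space of $V(\Pi)$, so it is at most the supremum norm. For the opposite inequality, it suffices to write $f$ as an $A$-linear combination of monomials $c_{\nu}t^{\nu}$ with $c_{\nu}\in K$ and $|c_{\nu}|=|f_{\nu}|$, where $S=\{1,\dots,r\}$.

We may assume $f\in A$. Let $\mathfrak{a}\subseteq A$ be the ideal generated by these monomials. Then $f$ vanishes in the $(t_1,\dots,t_r)$-adic completion of $A/\mathfrak{a}$. Since $A$ is flat over $O_K[t_1,\dots,t_r]$, the module $A/\mathfrak{a}$ is a successive extension of the domains $\cO(Q_{S'})$ and $\cO(Q_{S'})\otimes k$ for various $S'$. No element of $1+(t_1,\dots,t_r)$ is a zero divisor on these, so $f\in\mathfrak{a}$ by Krull's intersection theorem.

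The assertions pass to the completion. Finiteness holds because a continuous log-convex function on a box which vanishes at one point vanishes everywhere.
\end{proof}

Let $Y_i=\{x\in Q_{i,K}\,\vert\,|t_j(x)|=1\ (j\leq r,\ j\neq i)\}$, and let $L_i$ be the completed fraction field of $\cO(Y_i)$. In the rest of this section, $E\neq0$ is a $\nabla$-module on $V_R$ which comes from an overconvergent isocrystal, and \emph{we assume that $E$ is $\Sigma_i$-split on $A^1_{L_i}[p^{-R},1)$ for every $i$.} By Proposition \ref{gen}, it is then $\Sigma_i$-split on $Y_i\times A^1_K[p^{-R},1)$. We fix generators $v_l$ as in Section 1, and denote the standard basis of $\R^r$ by $\e_1,\dots,\e_r$.

\begin{lem}\label{robba}
After decreasing $R$, every $\theta_i$ satisfies the Robba condition on $V_R$.
\end{lem}

\begin{proof}
Fix $i$. Put $\beta_n(s)=\max_{n'\leq n}\max_l|\binom{\theta_i}{n'}v_l|_s$ and $\gamma(s)=\limsup_n n^{-1}\log\beta_n(s)$. The function $\gamma$ is finite, non-negative and convex. By \eqref{leib1}, $\gamma(s)$ may be computed with generators of $E$ on any $V(\Pi)$ with $s\in\Pi$. We have $\gamma(0)=0$ because $E$ is convergent, and $\gamma(R\e_i)=0$ by splitness.

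For $j\neq i$, write $E=F\otimes\cO$ on $Y_j\times A^1_K[p^{-R},1)$. The module $F$ is stable under $\theta_i$, and the norms at $R\e_j$ and $R\e_j/2$ are equivalent on it. Using generators of $F$, we get $\gamma(R\e_j)=\gamma(R\e_j/2)\leq\gamma(R\e_j)/2$. Hence $\gamma(R\e_j)=0$. By convexity, $\gamma$ vanishes on $[0,R/r]^r$.
\end{proof}

From now on $R$ is as in the lemma. We then have projectors $\pi^{(i)}_{m,a}$ attached to $\theta_i$, which satisfy \eqref{leib2}. We put
$$N^{(i)}_m(s)=\max_{a,l}|\pi^{(i)}_{m,a}v_l|_s,\qquad
\Omega_i=\{s\in[0,R]^r\,\vert\,\sup_mN^{(i)}_m(s)<\infty\}.$$
Changing the generators multiplies $N^{(i)}_m(s)$ by a factor which is bounded above and below independently of $m$. Since $\log N^{(i)}_m$ is convex, $\Omega_i$ is convex. It contains $b\e_i$ for $0<b\leq R$. We call a pair $i\neq j$ \emph{good} if both $\Omega_i$ and $\Omega_j$ contain a point $a\e_i+b\e_j$ with $a,b>0$.

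Consider the open part $P'$ of the blow-up of $P$ along $Q_{\{i,j\}}$ on which $u=t_j/t_i$ and the $t_l$ $(l\leq r,\ l\neq i,j)$ are invertible. With $u$ in place of $t_j$, it is a chart with a single boundary component $Q'=\{t_i=0\}$. Its operator $\theta$ is $\theta_i+\theta_j$, and its locus $|t_i|=p^{-b}$ is $V(\{b\e_i+b\e_j\})$. Let $L_{ij}$ be the completed fraction field of $\cO(Q'_K)$.

\begin{prop}\label{three}
If $E$ is split on $A^1_{L_{ij}}(\lam,1)$ for some $\lam<1$, the pair $i,j$ is good.
\end{prop}

\begin{proof}
Take a rational $b$ with $0<2b\leq R$ and $p^{-b}>\lam$. Put $x=2b\e_i\in\Omega_i$, $y=2b\e_j\in\Omega_j$ and $z=(x+y)/2$. We show that $z\in\Omega_j$; then $z\in\Omega_i$ by the same argument. All constants below are independent of $m$.

On $E[T]/(T^{p^m}-1)$, normed by the maximum over the coefficients, consider the $T$-linear operator $g_i=\sum_aT^a\pi^{(i)}_{m,a}$. Its inverse is $\sum_aT^{-a}\pi^{(i)}_{m,a}$. Define $g_j$ and $g$ in the same way from $\theta_j$ and $\theta=\theta_i+\theta_j$. Substituting $T=\zeta$, we see that $g=g_ig_j$ and $g(fv)=g(f)g(v)$. By Proposition \ref{gen}, $E$ is generated on $V(\{z\})$ by finitely many generalized eigenvectors $w_n$ of $\theta$, and these satisfy $g(w_n)=T^{\xi_n}w_n$. In particular, the operator norms of $g^{\pm1}$ for $|\cdot|_z$ are bounded by a constant $C_0$.

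A function $f$ on $V(\{z\})$ is a convergent Laurent series in $t_i,t_j$. Give $t_i^{\nu_i}t_j^{\nu_j}$ the degree $\nu_i-\nu_j$, and write $f=f_{\leq D}+f_{>D}$ for the corresponding truncations. For $f\in\cO(V_R)$, comparing the norms of monomials gives
\begin{equation}\label{trunc}
|f_{\leq D}|_z\leq p^{bD}|f|_x,\qquad |f_{>0}|_z\leq|f|_y.
\end{equation}
We truncate elements of $E$ coordinatewise, in the ambient free module. Write $v_l=\sum_nc_{ln}w_n$. Then $g(v_l)=\sum_ng(c_{ln})T^{\xi_n}w_n$, and $g$ only multiplies each term of $c_{ln}$ by a power of $T$. Hence there is $D$, independent of $m$, such that
\begin{equation}\label{tail}
|g(v_l)_{>D}|_z\leq1/(2C_0)\quad\text{for all }l.
\end{equation}

Now let $v$ be one of the $v_l$, and put $h=g_j^{-1}(v)$, with coordinates $f_l$. Then $|h|_y$ is bounded. Since $g(h)=g_i(v)$, so is $|g(h)|_x$. By \eqref{trunc}, both $|(f_l)_{>0}|_z$ and $|g(h)_{\leq D}|_z$ are bounded. In the identity
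$$g(h)=\sum_lg((f_l)_{\leq0})\,g(v_l)+\sum_lg((f_l)_{>0})\,g(v_l),$$
the second sum is therefore bounded at $z$. By \eqref{tail}, the part of degree $>D$ of the first sum has norm at most $|h|_z/(2C_0)$. Altogether,
$$|h|_z\leq C_0|g(h)|_z\leq\max(|h|_z/2,\ C)$$
for a constant $C$. Hence $|h|_z\leq C$, that is, $z\in\Omega_j$.
\end{proof}

\begin{prop}\label{nld}
If $\Sigma_j$ is $\NLD$, the pair $i,j$ is good for every $i\neq j$.
\end{prop}

\begin{proof}
By Proposition \ref{shiho} (1), (3), there is a box $\Pi\subseteq[0,R]^r$ with $j$-th side $[b,c]$, $0<b<c$, and other sides $[0,\delta]$, $\delta>0$, such that $E=F\otimes\cO$ is split with respect to $t_j$ on $V(\Pi)$. So $\Pi\subseteq\Omega_j$.

Put $\phi_m(a)=\log N^{(i)}_m(\delta\e_i+a\e_j)$. The operators $\pi^{(i)}_{m,a}$ preserve $F$, and the norms at $\delta\e_i+b\e_j$ and $\delta\e_i+c\e_j$ are equivalent on $F$. Hence $\phi_m(c)\leq\phi_m(b)+C$ with $C$ independent of $m$. By convexity,
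$$\phi_m(b)\leq(1-b/c)\,\phi_m(0)+(b/c)(\phi_m(b)+C).$$
As $\phi_m(0)$ is bounded above, so is $\phi_m(b)$. Thus $\delta\e_i+b\e_j\in\Omega_i$.
\end{proof}

\begin{prop}\label{extend}
If all pairs are good, then after decreasing $R$, $E$ extends to a log-$\nabla$-module on $P_K$ whose exponents along $t_i=0$ lie in $\Sigma_i$.
\end{prop}

\begin{proof}
We construct, by induction on $i$, a number $R_i\in(0,R]$ and a log-$\nabla$-module $W_i$ on $V([0,\infty]^i\times[0,R_i]^{r-i})$ which agrees with $E$ on $V_{R_i}$. We start with $W_0=E$ and $R_0=R$.

Given $W_{i-1}$, choose rational $0<b<c<R_{i-1}$ and put $J=[p^{-c},p^{-b}]$. The convex set $\Omega_i$ contains $(0,R]\e_i$ and, for each $j\neq i$, a point of $\R_{>0}\e_i+\R_{>0}\e_j$. So for small rational $\delta>0$ with $2\delta\leq R_{i-1}$, it contains
$$\Pi=\{0\}^{i-1}\times[b,c]\times[0,2\delta]^{r-i}.$$
Let $B_{\delta}$ be the algebra of $\{x\in Q_{i,K}\,\vert\,|t_j(x)|\geq p^{-\delta}\ (i<j\leq r)\}$. Lemma \ref{norms}, applied to $Q_i$, gives
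$$B_{2\delta}\subseteq B_{\delta}\subseteq L_i,\qquad |f|_{B_{\delta}}^2\leq|f|_{B_{2\delta}}|f|_{L_i}\quad(f\in B_{2\delta}).$$
By the same lemma, restriction from $\Spm B_{2\delta}\times A^1_K(J)$ to $V(\Pi)$ preserves the supremum norm. Since $W_{i-1}=E$ on $V(\Pi)$ and $\Pi\subseteq\Omega_i$, the module $W_{i-1}$ satisfies the uniform Robba condition over $(B_{2\delta})_J$.

By Proposition \ref{gen}, $W_{i-1}=\bigoplus_{\xi\in\Sigma_i}F_{\xi}\otimes\cO$ on $\Spm B_{\delta}\times A^1_K(J)$. The $F_{\xi}$ are stable under $\theta_1,\dots,\theta_r$ and the $\pa/\pa t_l$ $(l>r)$. So the same formula defines a log-$\nabla$-module on $\Spm B_{\delta}\times A^1_K[0,p^{-b}]$. Gluing it with $W_{i-1}$ on $|t_i|\geq p^{-c}$, we get $W_i$, with $R_i=\min(\delta,c)$.

Later steps do not change the module on $Y_i\times A^1_K[0,1)$. So the residue of $W_r$ along $t_i=0$ is killed on $Y_i$ by a polynomial with roots in $\Sigma_i$. It is then killed by this polynomial on all of $Q_{i,K}$.
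\end{proof}

\section{Split monodromy and logarithmic extension}

We recall that on a chart $P$, log isocrystals are equivalent to those log-$\nabla$-modules on $P_K$ whose restriction to some $V_R$ comes from an overconvergent isocrystal (\cite[6.4.1]{kedlayaI}). They are log-convergent on $Q_{i,K}\times A^1_K[0,1)$ (\cite[3.6]{shiho}).

\begin{defn}
Let $\cE$ be an overconvergent isocrystal on $(X,\ol{X})/K$. Take a chart meeting $Z_i$, and let $E$ be the $\nabla$-module attached to $\cE$. We say that $\cE$ is \emph{$\Sigma_i$-split along $Z_i$} if $E$ is $\Sigma_i$-split on $A^1_{L_i}(\lam,1)$ for some $\lam<1$. Being split along $Z_i$, and the uniform Robba condition along $Z_i$, are defined in the same way.
\end{defn}

\begin{lem}
These conditions do not depend on the chart.
\end{lem}

\begin{proof}
By Theorem \ref{fuchs}, it suffices to treat $\Sigma_i$-splitness. Shrinking a chart does not change $L_i$. So we may compare two charts which lift the same open set and meet no other component of $Z$. By smoothness, there is an isomorphism between the two lifts which reduces to the identity and matches the lifts of $Z_i$. Hence we may regard them as two systems of coordinates on the same pair $(P,Q_i)$.

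Suppose that $E$ is $\Sigma_i$-split for the first system. By Proposition \ref{gen}, it is $\Sigma_i$-split on $Q_{i,K}\times A^1_K(\lam,1)$. So it extends to a log-$\nabla$-module $W$ on $P_K$ which on the tube of $Z_i$ is a direct sum of modules $W_{\xi}$ $(\xi\in\Sigma_i)$, where $W_{\xi}$ has the single exponent $\xi$. Since $W$ is a log isocrystal, each $W_{\xi}$ is log-convergent also for the second system. The set $\{\xi\}$ is $\NLD$, so $W_{\xi}$ is $\{\xi\}$-split for that system by Proposition \ref{shiho} (1), (2).
\end{proof}

For $i\neq j$, let $\ol{X}_{ij}$ be the blow-up of $\ol{X}$ along $Z_i\cap Z_j$, and let $Z_{ij}$ be its exceptional divisor, which may be empty. Then $\ol{X}_{ij}$ is smooth, and $\ol{X}_{ij}-X$ is a simple normal crossing divisor. We say that $\cE$ is split along $Z_{ij}$ if its pull-back to $(X,\ol{X}_{ij})$ is split along each component of $Z_{ij}$, and similarly for the uniform Robba condition. We can now state the main theorem.

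\begin{thm}\label{main}
Let $\ol{X}$ be a smooth $k$-variety, $Z=\bigcup_{i=1}^rZ_i$ a simple normal crossing divisor with irreducible components $Z_i$, and $X=\ol{X}-Z$. Let $\Sigma=\prod_{i=1}^r\Sigma_i\subseteq\Z_p^r$ be $\NID$. For an overconvergent isocrystal $\cE$ on $(X,\ol{X})/K$ which is $\Sigma_i$-split along $Z_i$ for all $i$, the following are equivalent$:$
\begin{enumerate}
\item[{\rm (a)}] $\cE$ has a log extension with exponents in $\Sigma$.
\item[{\rm (b)}] $\cE$ has a log extension.
\item[{\rm (c)}] $\cE$ is split along $Z_{ij}$ for all $i\neq j$.
\item[{\rm (d)}] $\cE$ is split along $Z_{ij}$ for all $i\neq j$ such that neither $\Sigma_i$ nor $\Sigma_j$ is $\NLD$.
\end{enumerate}
Moreover, restriction is an equivalence of categories
\begin{equation}\label{maineq}
j^{\dagger}:\left(\begin{aligned}
&\text{{\rm log isocrystals $W$ with}}\\
&\text{{\rm exponents in $\Sigma$ and with}}\\
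&\text{{\rm $j^{\dagger}W$ split along all $Z_i$}}
\end{aligned}\right)\lra
\left(\begin{aligned}
&\text{{\rm overconvergent isocrystals,}}\\
&\text{{\rm $\Sigma_i$-split along all $Z_i$}}\\
&\text{{\rm and split along all $Z_{ij}$}}
\end{aligned}\right).
\end{equation}
In particular, the extension in {\rm (a)} is unique up to unique isomorphism.
\end{thm}

\begin{rem}
Suppose that $\Sigma$ is $\NLD$. By Proposition \ref{shiho} (1), (2), the left hand side of \eqref{maineq} consists of all log isocrystals with exponents in $\Sigma$. Condition (d) is empty. So by Propositions \ref{shiho} (1) and \ref{gen}, the right hand side consists of the isocrystals with $\Sigma$-unipotent monodromy. Thus \eqref{maineq} is the equivalence of \cite[3.16]{shiho}. Note that (d) is also empty if $Z$ is smooth, or if at most one $\Sigma_i$ fails to be $\NLD$.
\end{rem}

Together with Theorem \ref{fuchs}, the theorem gives an analogue of \cite[II 5.4]{deligne} whose hypothesis does not refer to exponents.

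\begin{cor}\label{cor}
Let $\tau:\Z_p/\Z\to\Z_p$ be a section of the projection. An overconvergent isocrystal on $(X,\ol{X})/K$ satisfying the uniform Robba condition along all $Z_i$ and $Z_{ij}$ has a unique log extension with exponents in the image of $\tau$. This extension is functorial.
\end{cor}

\begin{proof}[Proof of Theorem \ref{main}]
First we prove that $j^{\dagger}$ is fully faithful on the left hand side of \eqref{maineq}. This is local, so we work on a chart. Let $W,W'$ be two objects, and let $\varphi:W\to W'$ be a horizontal map on $V_R$. By Lemma \ref{rigid}, $W$ and $W'$ are $\Sigma_i$-split on $A^1_{L_i}[0,1)$. Since $\varphi$ respects the spaces $F_{\xi}$, it extends from the annulus to this disc.

Write $\mathcal{H}om(W,W')$ as a direct summand of a free module on $P_K$, and let $f\in\cO(V_R)$ be a coordinate of $\varphi$. We have just seen that for each $i$, the expansion of $f$ over $L_i$ has no negative powers of $t_i$. Suppose that $f$ extends to $V([0,\infty]^{i-1}\times[0,R]^{r-i+1})$. Its Laurent coefficients with respect to $t_i$ lie in the algebra $B_R$ of the proof of Proposition \ref{extend}, which embeds in $L_i$. So the negative ones vanish, and $f$ extends to $V([0,\infty]^i\times[0,R]^{r-i})$. By induction, $\varphi$ extends to $P_K$. The extension is unique and horizontal, because restriction to $V_R$ is injective.

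The implications (a)$\Rightarrow$(b) and (c)$\Rightarrow$(d) are trivial. Assume (d). On any chart, all pairs are good by Propositions \ref{three} and \ref{nld}. So Proposition \ref{extend} gives a log extension with exponents in $\Sigma$ on that chart. These extensions glue by the full faithfulness just proved, which gives (a).

Assume (b), and take a chart meeting a given component of $Z_i\cap Z_j$. Define the generators $v_l$ and the norms by writing the log extension as a direct summand of a free module on $P_K$. The series defining $\pi^{(i)}_{m,a}v_l$ converges for $|\cdot|_0$, which is the supremum norm on $P_K$. So $\pi^{(i)}_{m,a}v_l$ is a section on $P_K$, and by Lemma \ref{norms}
\begin{equation}\label{mono}
N^{(i)}_m(s)\text{ is non-increasing in each coordinate of }s.
\end{equation}
Hence $b\e_i+b\e_j\in\Omega_i\cap\Omega_j$ for $0<b\leq R$. The operator $\theta_i+\theta_j$ satisfies the Robba condition by Lemma \ref{robba} and Vandermonde's identity. Its projectors are $\sum_{a'}\pi^{(i)}_{m,a'}\pi^{(j)}_{m,a-a'}$. So $\cE$ satisfies the uniform Robba condition along $Z_{ij}$, and Theorem \ref{fuchs} gives (c).

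Finally, the functor \eqref{maineq} is well defined by Lemma \ref{rigid} and (b)$\Rightarrow$(c), and it is essentially surjective by (c)$\Rightarrow$(a).
\end{proof}

\section{Necessity of the hypotheses}

To recognize overconvergent isocrystals, we use Berthelot's criterion (\cite[2.2.13]{berthelot}). It asks that for each $\eta<1$, one has $|\pa^{\nu}v/\nu!|\,\eta^{|\nu|}\to0$ for all sections $v$ on $V_R$, when $R$ is small enough. The growth of $|\pa^{\nu}v/\nu!|$ on a fixed $V_R$ is at most exponential. So by the convexity in Lemma \ref{norms}, it suffices that the connection be convergent on $V_0$. This means that each $\pa/\pa t_l$ has spectral radius at most $p^{-1/(p-1)}$ there.

Convergence is stable under extensions. Since the spectral radius is upper semicontinuous, it also passes to the limit of connections $\nabla_1,\nabla_2,\dots$ on a fixed free module, provided that each $\nabla_{l+1}-\nabla_l$ is small enough in terms of $\nabla_1,\dots,\nabla_l$. Propositions \ref{ex2} and \ref{ex3} use such limits, in the manner of the approximation by conjugation of Anosov and Katok \cite{ak}.

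In the next two propositions, $\Sigma\subseteq\Z_p$ is not $\NLD$. After a twist by some $M_{\xi}$, we may assume that it contains $0$ and an element $\alpha$ such that
$$0<|\alpha-n|\leq\lam^{3n}\qquad(n\in\cN),$$
where $\lam\in p^{\Q}\cap(0,1)$ and $\cN$ is an infinite set of positive integers. The first example is the classical one with small divisors. We check that it has no log extension, whatever the exponents.

\begin{prop}\label{ex1}
There is an overconvergent isocrystal on $(\Gm,\Af^1)$ with $\Sigma$-unipotent monodromy and no log extension.
\end{prop}

\begin{proof}
On $\lam\leq|t|\leq1$, put $\theta e_1=\alpha e_1$ and $\theta e_2=\sum_{n\in\cN}(\alpha-n)t^{-n}e_1$. This is an extension of $M_0$ by $M_{\alpha}$. So it is overconvergent and $\Sigma$-unipotent, and it satisfies the Robba condition. We have
$$\zeta^{\theta}e_2=e_2+\sum_{n\in\cN}(\zeta^{\alpha-n}-1)\,t^{-n}e_1.$$
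Hence $N_m(s)=p^{n(m)s}$ for large $m$, where $n(m)$ is the largest $n\in\cN$ with $n\not\equiv\alpha\bmod p^m$. As $n(m)\to\infty$, the ratio $N_m(s)/N_m(0)$ is unbounded for every $s>0$. If there were a log extension, this ratio would be bounded for small $s$, by the argument for \eqref{mono}.
\end{proof}

\begin{prop}\label{ex2}
There is an overconvergent isocrystal of rank $2$ on $(\Af^1\times\Gm,\Af^2)$ which is $\Sigma$-unipotent on the generic annulus and has a log extension to $\Af^2-\{0\}$ with exponents in $\Sigma$, but has no log extension to $\Af^2$.
\end{prop}

\begin{proof}
We work on $V=\{|x|\leq1,\ \lam\leq|t|\leq1\}$. Put $E_{11}=\diag(1,0)$. For an invertible matrix $G$, put
$$\omega(G)=\alpha\,GE_{11}G^{-1}\dlog t-dG\,G^{-1}.$$
The columns of $G$ identify the connection $d+\omega(G)$ with $M_{\alpha}\oplus M_0$.

For $n\in\cN$, choose $c\in K$ with $p^{-1}\lam^{2n}<|c|\leq\lam^{2n}$ and a positive integer $q$ with $|q|\leq\lam^{3n}$. Put $T=t^n/c$, $H=x^q$ and
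$$U_n=\begin{pmatrix}H(2-H^2)&(1-H^2)T^{-1}\\(H^2-1)T&H\end{pmatrix}\in SL_2(K[x,t^{\pm1}]).$$
On $V$ we have $|T^{-1}|\leq\lam^n$ and $|T|\leq p\lam^{-2n}$. The matrix $U_n$ is conjugate by $\diag(T,1)$ to an element of $SL_2(\Z[H])$. Hence
\begin{equation}\label{step}
\omega(U_n)-\omega(1)=(\alpha-n)(U_nE_{11}U_n^{-1}-E_{11})\,\dlog t-\frac{\pa U_n}{\pa x}U_n^{-1}dx,
\end{equation}
and both coefficients have norm at most $p\lam^n$.

Let $G_l=U_{n_1}\cdots U_{n_l}$, where each $n_l\in\cN$ is sufficiently large in terms of the preceding ones. We have $\omega(GU)-\omega(G)=G(\omega(U)-\omega(1))G^{-1}$. So the connections $d+\omega(G_l)$ converge on $V$ to an integrable connection $\nabla$ which defines an overconvergent isocrystal.

On $|x|=1$ we have $U_n=U_n^-U_n^+$, where
$$U_n^-=\begin{pmatrix}1&(1-H^2)H^{-1}T^{-1}\\0&1\end{pmatrix},\qquad
U_n^+=\begin{pmatrix}H^{-1}&0\\(H^2-1)T&H\end{pmatrix},$$
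and $|U_n^--1|\leq\lam^n$. Put $G_l^+=U_{n_1}^+\cdots U_{n_l}^+$ and $\Gamma_l=G_l(G_l^+)^{-1}$. Then $\Gamma_l=\Gamma_{l-1}\,G_{l-1}^+U_{n_l}^-(G_{l-1}^+)^{-1}$. So for rapidly increasing $n_l$, the $\Gamma_l$ converge on $V\cap\{|x|=1\}$ to a matrix $\Gamma$ of determinant $1$.

In the basis $\Gamma_l$, the connection $d+\omega(G_l)$ has matrix $\omega(G_l^+)$. Its coefficients of $\dlog t$ and $dx$ are lower triangular and contain no negative powers of $t$, and the former has diagonal $(\alpha,0)$. The same therefore holds for $\nabla$ in the basis $\Gamma$. This gives the generic unipotence and the log extension over $x\neq0$, hence over $\Af^2-\{0\}$.

On $x=1$ we have $U_n=1$, so $\nabla$ restricts to $M_{\alpha}\oplus M_0$. On $x=0$ the $U_n$ are antidiagonal. So by \eqref{step}, $\omega(G_l)$ restricts to $\diag(\beta_l,\alpha-\beta_l)\,\dlog t$, where $\beta_0=\alpha$ and $\beta_l=\beta_{l-1}+(-1)^l(\alpha-n_l)$. Enumerate the countable set $\{0,\alpha\}+\Z$ as $\gamma_1,\gamma_2,\dots$. We choose $n_l$ so that $\beta_l\neq\gamma_l$, and keep all later increments smaller than $|\beta_l-\gamma_l|$. Then $\nabla$ restricts on $x=0$ to $M_{\beta}\oplus M_{\alpha-\beta}$ with $\beta\notin\{0,\alpha\}+\Z$.

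The exponents of a log extension to $\Af^2$ would be constant along $t=0$. By Lemma \ref{rigid} for $x=1$ and $x=0$, they would lie in both $\{0,\alpha\}+\Z$ and $\{\beta,\alpha-\beta\}+\Z$. These two sets are disjoint.
\end{proof}

\begin{prop}\label{ex3}
There is an overconvergent isocrystal of rank $5$ on $(\Gm^2,\Af^2)$ which is split along both axes and has no log extension.
\end{prop}

\begin{proof}
We first build a log connection on the disc having a horizontal section on $|t|=1$ which does not overconverge. Let $y_{-1},y_0$ be the standard basis of $K[t]^2$, and let $n_{-1}=n_0=0$, $c_0=1$. Given $c_l\in K^{\times}$ and large integers $m_l$ for $l\geq1$, put
$$n_l=n_{l-2}+p^{m_l},\qquad y_l=y_{l-2}+(c_{l-1}/c_l)\,t^{n_l-n_{l-1}}y_{l-1}.$$
Then $y_{l-1},y_l$ is a basis of $K[t]^2$ of determinant $\pm1$, and $y_l(0)$ is a standard basis vector. Let $\nabla_l$ be the log connection with $\theta y_{l-1}=n_{l-1}y_{l-1}$ and $\theta y_l=n_ly_l$. It satisfies $\theta y_{l-2}=n_ly_{l-2}$. So $\nabla_l-\nabla_{l-1}$ is $p^{m_l}\dlog t$ times the projector onto $y_{l-2}$ along $y_{l-1}$. The vector $\sigma_l=c_lt^{-n_l}y_l$ is horizontal for $\nabla_l$, and
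$$\sigma_l=z_0+\dots+z_l,\qquad z_0=y_0,\quad z_l=c_lt^{-n_l}y_{l-2}\quad(l\geq1).$$

Write $|\cdot|$ for the norm on $|t|=1$ and $\|\cdot\|$ for the norm on $p^{-2}\leq|t|\leq1$. At step $l$ we first choose $c_l$. This makes $|z_l|$ as small as we like, independently of $m_l$, and we require $|z_l|<\min(|c_{l-1}|,p^{-l})$. We then take $m_l$ so large that the following hold: $m_l\geq m_{l-1}+2$ if $l\geq2$; $\nabla_l-\nabla_{l-1}$ is sufficiently small; $y_l-y_{l-2}$ has norm at most $p^{-l}$ on $|t|\leq p^{-1/l}$; and $|c_l|\geq p^{-n_l/l}$.

The $\nabla_l$ converge to a log isocrystal $W$ on $\Af^1$, and $\sigma=\sum z_l$ is horizontal on $|t|=1$. On the open disc, $y_{2l}$ and $y_{2l+1}$ converge to a basis of eigenvectors of $\theta$, so $W$ is split there. The eigenvalues $\lim n_{2l}$ and $\lim n_{2l+1}$ are not integers, since their $p$-adic digits are not eventually constant.

We make this construction twice, in the variables $t_1$ and $t_2$, marking the second copy by primes. We take the steps in the order $1,1',2,2',\dots$. This allows us to require
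$$|z'_l|\max_{h\leq l}\|z_h\|\leq p^{-l},\qquad |z_h|\max_{l<h}\|z'_l\|\leq p^{-h}\qquad(h,l\geq1).$$
Then $\psi_1=\sum_{h\leq l}z_h\otimes z'_l$ is a section of $W\boxtimes W'$ on $V([0,2]\times\{0\})$, and $\psi_2=-\sum_{h>l}z_h\otimes z'_l$ is a section on $V(\{0\}\times[0,2])$. On $V_0$, the difference $\psi_1-\psi_2=\sigma\otimes\sigma'$ is horizontal. So $\omega=\nabla\psi_1=\nabla\psi_2$ is a Laurent series which converges on both domains, and hence by convexity on $V_1$.

Define $E=(W\boxtimes W')\oplus\cO e$ on $V_1$ by $\nabla e=\omega$. Where $\psi_i$ converges, $e-\psi_i$ is horizontal and $E\cong(W\boxtimes W')\oplus\cO$. So $E$ is integrable, overconvergent and split along both axes.

Suppose that $E$ has a log extension. By \eqref{mono}, the sequence $\pi^{(1)}_{m,0}e$ is bounded at $s=(b,b)$ for small $b>0$. At $s=(b,0)$ we have $\pi^{(1)}_{m,0}e=e-\psi_1+\pi^{(1)}_{m,0}\psi_1$, and this tends to $e-\psi_1$ because $W$ has no integer exponent. So the terms of the Laurent series $\psi_1$ are bounded at $(b,b)$.

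On the other hand, $\psi_1=\sum_l\sigma_l\otimes z'_l$. The constant term of $\sigma_l$ has norm $1$, and $|z'_h|<|c'_l|$ for $h>l$. So the coefficient of $t_1^0t_2^{-n'_l}$ in $\psi_1$ has norm $|c'_l|\geq p^{-n'_l/l}$. The corresponding terms are unbounded at $(b,b)$, which is a contradiction.
\end{proof}

Finally we turn to uniqueness. It is known that without $\NLD$, the exponents of Christol and Mebkhout are defined only up to a relation weaker than congruence modulo $\Z$ (\cite{cm}, \cite[Chapter 13]{kedlayabook}). The next result shows that a similar ambiguity is realized by actual log extensions. For a split isocrystal, Lemma \ref{rigid} excludes it.

\begin{prop}\label{converse}
Let $\ol{X}$ be a curve and $z\in Z$. Let $W$ be a log isocrystal whose residue at $z$ is semisimple with eigenvalues in an $\NID$ subset of $\Z_p$. If $\cE=j^{\dagger}W$ is not split along $z$, then the residues at $z$ of the log extensions of $\cE$ have uncountably many different characteristic polynomials.
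\end{prop}

\begin{proof}
We work on the tube $A^1_L[0,1)$ of $z$. By the formal theory of regular singularities, the completion $\wh{W}$ at $t=0$ has a basis $\wh{e}_1,\dots,\wh{e}_{\mu}$ with $\theta\wh{e}_l=\xi_l\wh{e}_l$. If all $\wh{e}_l$ converged on the disc, they would form a basis there, as in the proof of Lemma \ref{rigid}, and $\cE$ would be split. So we can fix $\lam\in p^{\Q}\cap(0,1)$ greater than the radius of convergence of one of them. From now on we use only these properties and not $\NID$, so that the following claim can be applied repeatedly.

\medskip\noindent
{\bf claim.} \,\, There is a log-$\nabla$-module $W'$, equal to $W$ outside $t=0$, with the following properties. Its completion has a basis of the form $t^{b_l}\wh{e}_l$. Its residue has a characteristic polynomial different from that of $W$. On $A^1_L[0,\lam]$ we have $W'=(1+\Phi)W$, with $\Phi$ as small as we like on $|t|=\lam$.

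\medskip
Assume the claim, and let $\chi_1,\chi_2,\dots$ be any polynomials. We construct $W_0=W,W_1,\dots$ with $W_l=(1+\Phi_l)W_{l-1}$, such that the characteristic polynomial for $W_l$ is not $\chi_l$. (Take $\Phi_l=0$ if this already holds for $W_{l-1}$.) Let the $\Phi_l$ decrease rapidly. Then the images of a basis of $W$ under $(1+\Phi_l)\cdots(1+\Phi_1)$ converge on $|t|=\lam$ to a basis in which the matrix of $\theta$ has no negative powers of $t$. Moreover, the characteristic polynomial of its constant term differs from every $\chi_l$. This basis defines a log-$\nabla$-module on $|t|\leq\lam$, which we glue with $W$ on $|t|\geq\lam$ to get a log extension of $\cE$. So the claim implies the proposition.

Let us prove the claim. Fix $\lam'\in p^{\Q}\cap(\lam,1)$ and a basis $e_l\equiv\wh{e}_l\bmod t$ of $W$ on $|t|\leq\lam'$. For large $q=p^m$, put $e'_l=\pi_{m,\xi_l}e_l$, and let $S$ be the matrix of these vectors. Then $S(0)=1$. The Dwork--Robba bound \cite{dr} gives $|\binom{\theta}{n}e_l|=O(n^{\mu-1})$ on $|t|=\lam'$. Since $|\zeta-1|\leq p^{-1/q}$ for $\zeta\in\mu_q$, it follows that $|S|=O(q^{\mu})$ there. The zeros of $\det S$ are stable under $\mu_q$. So a zero in $|t|\leq\lam$ would force $|\det S|\geq(\lam'/\lam)^q$ on $|t|=\lam'$. Hence for large $q$ the $e'_l$ form a basis on $|t|\leq\lam$, and the maximum $D$ of $|S|$ and $|S^{-1}|$ there grows polynomially in $q$.

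The projectors give $\wh{W}[1/t]$ a grading by $\Z/q\Z$, in which $e'_l$ and $\wh{e}_l$ have degree $\xi_l$ and $t$ has degree $1$. Thus
$$\wh{e}_j\equiv\sum_lc_{lj}t^{\nu_{lj}}e'_l\bmod t^q,\qquad c_{lj}\in L,\quad 0\leq\nu_{lj}<q,\quad\nu_{lj}\equiv\xi_j-\xi_l\bmod q,$$
and $c_{lj}=\delta_{lj}$ when $\nu_{lj}=0$. Put $h(n)=\max\{|c_{lj}|\lam^{\nu_{lj}}\,\vert\,\nu_{lj}\leq n\}$. This function takes at most $\mu^2$ values, and $h(0)=1$. By the choice of $\lam$, there is $\kappa>1$ with $h(q-1)\geq\kappa^q/D$ for infinitely many $q$. For large such $q$, there must be $n$ with $0<n<q$ and
\begin{equation}\label{jump}
h(n)\geq qD^2h(n-1)^{\mu},
\end{equation}
since otherwise $h(q-1)$ would be bounded by a fixed power of $qD$. For fixed $n$ we have $h(n)=O(D)$, so $n\to\infty$ with $q$. Choose $i,j$ with $\nu_{ij}=n$ and $|c_{ij}|\lam^n=h(n)$. For large $q$ we have $\xi_j-\xi_i\neq n$.

Put $a_l=\nu_{lj}$, $u_l=t^{a_l}e'_l$ and $\wh{u}_l=t^{a_l}\wh{e}_l$. Let $\Lambda^a$ be the part of $t^a\wh{W}$ of degree $\xi_j$. The space $U=\Lambda^0/\Lambda^{n+1}$ has the basis $u_l$ $(a_l\leq n)$, which we declare orthogonal with $|u_l|=\lam^{a_l}$. In $U$ we have
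$$\wh{u}_l=u_l+\sum_{a_l<a_{l'}\leq n}c_{l'l}u_{l'}.$$
Write $\wh{u}_j=y+y'$, where $y'$ collects the terms $u_l$ with $a_l=n$. Then $|y|\leq h(n-1)$.

Let $\phi$ be the linear form on $U$ with $\phi(u_i)=c_{ij}^{-1}$ which kills the $u_l$ with $a_l=0$ and the $\wh{u}_l$ with $0<a_l\leq n$, $l\neq i$. Then $\phi(y')=1$, and descending induction on $a_l$ gives $|\phi|\leq h(n-1)^{\mu-1}/h(n)$. Define an $\cO$-linear endomorphism $\Phi$ of $W[1/t]$ on $|t|\leq\lam$ by $\Phi u_l=\phi(u_l)y$ for $a_l\leq n$ and $\Phi u_l=0$ otherwise. By \eqref{jump}, its norm on $|t|=\lam$ is at most $1/q$ in both bases $e'_l$ and $e_l$. It has a constant matrix in the basis $u_l$, so $1+\Phi$ is a graded automorphism of $W[1/t]$. Put $W'=(1+\Phi)W$.

The map $1+\Phi$ preserves $\Lambda^a$ for $a=0$ and for $n<a\leq q$. On $U$, it fixes the $\wh{u}_l$ with $a_l>0$, $l\neq i$, and sends $y'$ to $\wh{u}_j$. So for $1\leq a\leq n$, the space $(1+\Phi)\Lambda^a$ is spanned modulo $\Lambda^{n+1}$ by $\wh{u}_j$ and the $\wh{u}_l$ with $a_l\geq a$, $l\neq i$. A graded lattice $\Lambda$ is determined by the parts of degree $\xi_j$ of the $t^a\Lambda$ for $0\leq a<q$. Comparing these parts, we see that the completion of $W'$ has the basis
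$$t^{-n}\wh{e}_j,\qquad t^n\wh{e}_i,\qquad\wh{e}_l\ \ (l\neq i,j).$$
Hence $W'$ is $\theta$-stable. Its exponents are obtained by replacing $\{\xi_i,\xi_j\}$ with $\{\xi_i+n,\xi_j-n\}$, which is a different pair because $n\neq0,\ \xi_j-\xi_i$. This proves the claim.
\end{proof}

\begin{rem}
The exponents of a log isocrystal lie in $\Z_p$, by log-convergence. On a curve they can be moved into the image of a given section $\tau$ by shearing transformations. Let $W$ be a log isocrystal on a curve with semisimple residues and exponents in the image of $\tau$. By Corollary \ref{cor} and Proposition \ref{converse}, $W$ is the only log extension of $j^{\dagger}W$ with exponents in the image of $\tau$ if and only if $j^{\dagger}W$ satisfies the uniform Robba condition along $Z$.
\end{rem}

\end{document}
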